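\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,url}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{}[theorem]

\newcommand{\dash}{\nobreakdash-\hspace{0pt}}
\newcommand{\ba}{\backslash}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GF}{\mathrm{GF}}

\title[The number of gammoids]
{There are at most $2^{O(n^{5/2}\log n)}$ gammoids on $n$ elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Every gammoid on $n$ elements can be described using $O(n^{5/2}\log n)$
bits, and such a description can be found from a directed graph in
randomised polynomial time.
\end{abstract}

\maketitle

\addtocounter{section}{1}

Mayhew \cite{May16} proved that every gammoid lies below an excluded minor
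for the class of gammoids.
Mayhew, Newman, and Whittle \cite{MNW21} went on to conjecture that these
excluded minors eventually outnumber the gammoids themselves.
Behind their conjecture lies a more basic question: how many gammoids are
there?
Gammoids are representable, so a theorem of Nelson \cite{Nel18} shows that
at most $2^{n^{3}/4}$ of them have ground set $\{1,\ldots,n\}$, once
$n\geq 12$.
Kratsch and Wahlstr\"{o}m \cite{KW14} had earlier shown how to compute a
representing matrix that occupies $O(n^{3})$ bits, apart from a logarithmic
dependence on the size of the directed graph.
This was the key to their polynomial kernel for Odd Cycle Transversal.

The cubic exponent cannot be lowered for representable matroids, and to the
best of our knowledge no smaller exponent was known for gammoids.
We show that there is one.

\begin{theorem}
\label{counting}
There is a constant, $c$, such that whenever $0<r<n$, at most
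\[n^{c\,r^{3/2}(n-r)}\]
gammoids of rank $r$ have ground set $\{1,\ldots,n\}$.
Hence there are at most $2^{O(n^{5/2}\log n)}$ gammoids on this ground set.
\end{theorem}

This follows by counting the strings in the next result, with
$\varepsilon=1/2$.

\begin{theorem}
\label{encoding}
There are two algorithms, a randomised encoder and a deterministic decoder,
with the following properties.
The encoder is given $\varepsilon\in(0,1/2]$ and a directed graph defining a
rank\dash $r$ gammoid, $N$, on $\{1,\ldots,n\}$, where $0<r<n$.
In time polynomial in $1/\varepsilon$ and the size of the graph, it produces
a string of
\[O\bigl(r^{3/2}(n-r)\log(n/\varepsilon)\bigr)\]
bits.
The decoder sees only this string, and runs in polynomial time.
With probability at least $1-\varepsilon$, it returns a directed graph
defining $N$.
\end{theorem}

Theorem~\ref{encoding} is also a statement about cuts.
Let $Y$ be a set of $k$ terminals in a directed graph.
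Add a new sink, $y'$, and an arc from $y$ to $y'$, for each $y\in Y$, and
consider the gammoid on $Y\cup Y'$ whose independent sets are those linked
to the new sinks.
For $A,B\subseteq Y$, the rank of $A\cup(Y-B)'$ exceeds $|Y-B|$ by the
minimum size of a set of vertices meeting every path from $A$ to $B$.
Thus all $4^{k}$ of these cut values can be stored in $O(k^{5/2}\log k)$
bits, and any one of them can be recovered in polynomial time.
In \cite{KW14}, an instance of Odd Cycle Transversal with parameter $k$ is
reduced to a gammoid with $O(k^{3/2})$ elements.
Our encoding lowers the size of that compression from $O(k^{9/2})$ bits to
$O(k^{15/4}\log k)$, although the error is no longer one-sided.

We also learn how large Mayhew's antichain is, and where a typical
representable matroid sits in relation to it.

\begin{corollary}
\label{antichain}
Up to isomorphism, the number of excluded minors for the class of gammoids
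with at most $n$ elements is at least $2^{\Omega(n^{2}\log n)}$ and at most
$2^{O(n^{5/2}\log n)}$.
If $\K$ is an infinite field, then all but a proportion
$2^{-\Omega(n^{3})}$ of the $\K$\dash representable matroids on
$\{1,\ldots,n\}$ have one of these excluded minors as a proper minor.
\end{corollary}

We do not determine the correct exponent.
Our lower bound for the number of gammoids is $2^{\Omega(n^{2}\log n)}$, and
we suspect that this is nearer the truth.
Nor do we settle the conjecture in \cite{MNW21}.

The closest earlier work bounds the number of vertices needed to define a
gammoid.
Kratsch and Wahlstr\"{o}m \cite{KW20} showed that $O(r^{2}n)$ vertices
suffice (see also \cite{Alb18}), and He, Li, and Wahlstr\"{o}m \cite{HLW21}
obtained a quadratic bound for acyclic graphs.
But a quadratic number of vertices leaves room for a quartic number of arcs,
and it is the arcs that we must describe.
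We work with a bipartite graph, and label its vertices by subspaces of an
$r$\dash dimensional space, so that adjacency becomes containment.
We arrange that the dimensions change by at most $r(n-r)$ in total along
the edges of the matching that certifies a basis.
Edges between subspaces of similar dimension can be recorded implicitly, by
vectors with few coordinates.
Among the other edges, all but a few can be deleted.

Three of our tools adapt familiar ideas.
Lemma~\ref{barrier} is a form of the Dulmage--Mendelsohn decomposition
\cite{DM58}.
The iteration in Lemma~\ref{labels} resembles the Wong sequences of
\cite{IKQS15}.
Lemma~\ref{vectors} is a general-position argument in the manner of
Lov\'{a}sz \cite{Lov77}; a similar reduction in dimension is applied to rank
conditions in \cite{GHIS25}.
We prove everything that we need from these sources.

Our matroid terminology follows \cite{Oxl11}.
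Suppose that $E$ and $T$ are sets of vertices in a directed graph, $G$.
A set, $X$, is \emph{linked} to $T$ if there are $|X|$ vertex-disjoint
directed paths from $X$ to $T$.
The subsets of $E$ that are linked to $T$ are the independent sets of the
\emph{gammoid} $L(G,E,T)$.
We start with the lower bounds.
The first is a variation on a construction of Kratsch and Wahlstr\"{o}m,
described in \cite[Section~4]{HLW21}.
For bounds like the second over the real numbers, see \cite{Alo86}.

\begin{proposition}
\label{lower}
There are at least $2^{\Omega(n^{2}\log n)}$ gammoids on $\{1,\ldots,n\}$.
If $\K$ is an infinite field, then there are at least
$2^{\lfloor n/5\rfloor^{3}}$ matroids on this set that are representable
over $\K$.
\end{proposition}

\begin{proof}
Let $a=\lfloor n/4\rfloor$.
Take a set, $T$, of $2a$ elements, and $a$ further pairs of elements.
For each such pair, $\{e,e'\}$, choose a partition of $T$ into pairs.
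For each block of this partition add a new vertex, with arcs from $e$ and
$e'$, and arcs to both members of the block.
If $t$ and $t'$ are distinct members of $T$, then
$(T-\{t,t'\})\cup\{e,e'\}$ is linked to $T$ exactly when $\{t,t'\}$ is not a
block of the partition chosen for $\{e,e'\}$.
So the gammoid determines the partitions.
After adding loops we have at least $(a!)^{a}$ gammoids on $n$ elements.

Now let $a=\lfloor n/5\rfloor$, and let $e_{0},\ldots,e_{2a}$ be the
standard basis of $\K^{2a+1}$.
Begin with the vectors $e_{i}$ and $e_{i}+e_{0}$, for $1\leq i\leq 2a$.
For every $J\subseteq\{1,\ldots,2a\}$, the hyperplane with equation
$z_{0}=\sum_{i\in J}z_{i}$ is spanned by some of these vectors.
As $\K$ is infinite, we can choose $\alpha_{1},\ldots,\alpha_{a}\in\K$ with
distinct subset sums.
Add $a$ more vectors, each having the form
$(0,\alpha_{1},\ldots,\alpha_{a},-\beta_{1},\ldots,-\beta_{a})$, where every
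$\beta_{i}$ is one of these sums.
For $I\subseteq\{1,\ldots,a\}$, such a vector lies in the hyperplane given
by $J=I\cup\{a+i\}$ if and only if $\beta_{i}=\sum_{j\in I}\alpha_{j}$.
Therefore the $2^{a^{3}}$ choices give distinct matroids, and again we
finish by adding loops.
\end{proof}

\begin{proof}[Proof of \textup{Corollary~\ref{antichain}}, given
\textup{Theorem~\ref{counting}}]
A matroid, $M$, is determined by $M\ba e$ and $M/e$, once we know whether
$e$ is a loop.
So if $g_{n}$ counts the gammoids on $\{1,\ldots,n\}$, then at most
$2g_{n-1}^{2}$ excluded minors have this ground set.
This gives the upper bound, and with Proposition~\ref{lower} it gives the
statement about $\K$.
The construction in \cite{May16} places any gammoid with $k$ elements inside
an excluded minor with at most $3k+5$ elements.
A matroid with at most $n$ elements has at most $3^{n}$ minors.
Hence there are at least $g_{k}/(3^{n}k!)$ non-isomorphic excluded minors
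with at most $n$ elements, where $k=\lfloor(n-5)/3\rfloor$, and
Proposition~\ref{lower} gives the lower bound.
\end{proof}

From now on, $N$ is a matroid of rank $r$ on $E=\{1,\ldots,n\}$, where
$0<r<n$, and $s$ stands for $n-r$.
A \emph{presentation} of $N$ is a bipartite graph, $\Gamma$, whose vertex
classes are a set, $R$, of \emph{rows} and a set, $S\supseteq E$, of
\emph{columns}, such that $|R|=|S|-r$, and an $r$\dash element set
$X\subseteq E$ is a basis of $N$ if and only if $\Gamma-X$ has a perfect
matching.
We write $H$ for $S-E$, so that
\[|R|-|H|=s.\]
If $Q$ is a set of vertices, then $\Gamma(Q)$ is the set of their
neighbours.
We say that $Q$ is \emph{matched into} $Z$ if a matching joins every vertex
in $Q$ to a vertex in $Z$.

\begin{proposition}
\label{convert}
The matroid $N$ is a gammoid if and only if it has a presentation.
We can pass from a directed graph defining $N$ to a presentation, and back,
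in polynomial time.
\end{proposition}

\begin{proof}
Let $G$ be a directed graph with vertex set $S$, and let $T$ be a subset of
$S$.
Form a bipartite graph, $\Gamma(G,T)$, with column set $S$, by taking a row
for each $v\in S-T$ and joining it to $v$ and to the out-neighbours of $v$.
Ingleton and Piff \cite{IP73} proved that a set, $X$, of size $|T|$ is
linked to $T$ if and only if $\Gamma(G,T)-X$ has a perfect matching (see
\cite[Section~2.4]{Oxl11}).

Assume $N=L(G,E,T)$.
Add $r$ new vertices, each receiving an arc from every vertex in $T$, and
let these take the role of $T$.
This does not change $N$, and now $\Gamma(G,T)$ is a presentation.
Conversely, let $\Gamma$ be a presentation.
Find a matching that covers $R$ and $H$, and let $B\subseteq E$ be the set
of uncovered columns.
Construct $G$ on $S$ by drawing arcs from each $v\in S-B$ to the other
neighbours of the row matched with $v$.
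Then $\Gamma=\Gamma(G,B)$, so $N=L(G,E,B)$.
\end{proof}

A matrix, $A$, with rows $R$ and columns $S$ is \emph{supported} on $\Gamma$
if $A_{\rho v}=0$ whenever $\rho v$ is not an edge.
We write $A[Q,Z]$ for the submatrix with rows $Q$ and columns $Z$.
If $\Gamma$ has a perfect matching between $Q$ and $Z$, then over any field
$\det A[Q,Z]$ is a non-zero polynomial of degree $|Q|$ in the entries that
correspond to edges.
We combine this fact with the Schwartz--Zippel Lemma \cite{Sch80}: a
non-zero polynomial of degree at most $k$ vanishes with probability at most
$k/q$ when its variables are chosen independently and uniformly from a set
of $q$ field elements.

A \emph{barrier} in $\Gamma$ is a pair, $(Q,F)$, where $Q\subseteq R$ and
$\Gamma(Q)\subseteq F\subseteq S$, such that
\begin{itemize}
\item[(B1)] $F\cap H$ is matched into $Q$, and
\item[(B2)] $R-Q$ is matched into $S-(F\cup v)$, for every $v\in S-F$.
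\end{itemize}
A pair $(\rho,v)\in R\times S$ is \emph{safe} if $v\in F$ for every barrier
$(Q,F)$ with $\rho\in Q$.

\begin{lemma}
\label{barrier}
Let $\Gamma$ be a presentation of $N$.
If we add any set of safe pairs to $\Gamma$ as edges, then the result is a
presentation of $N$.
\end{lemma}

\begin{proof}
Adding edges destroys no matching, so we need only consider an
$r$\dash element set, $X\subseteq E$, that is not a basis.
Choose $Q\subseteq R$ to maximise $|Q|-|\Gamma(Q)-X|$, and subject to this,
to be as large as possible.
Let $F$ be $\Gamma(Q)\cup X$.
Hall's Theorem implies that $|Q|>|F-X|$.

If some $Z\subseteq F-X$ had fewer than $|Z|$ neighbours in $Q$, then
removing these neighbours from $Q$ would increase $|Q|-|\Gamma(Q)-X|$.
So $F-X$ is matched into $Q$, and (B1) holds.
A non-empty set $Q'\subseteq R-Q$ has more than $|Q'|$ neighbours outside
$F$, or else we would have chosen $Q\cup Q'$ in preference to $Q$.
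Hence (B2) holds, and $(Q,F)$ is a barrier.
After we add safe pairs, every neighbour of $Q$ is still in $F$.
Since $|Q|>|F-X|$, deleting $X$ still leaves a graph with no perfect
matching.
\end{proof}

Let $\K$ be a field.
A presentation is \emph{labelled} over $\K$ if every vertex, $x$, has been
assigned a subspace, $U_{x}$, of $\K^{r}$, in such a way that
\begin{itemize}
\item[(L1)] a row, $\rho$, is adjacent to a column, $v$, if and only if
$U_{v}\subseteq U_{\rho}$,
\item[(L2)] $\sum_{\rho\in R}\dim U_{\rho}-\sum_{v\in H}\dim U_{v}\leq rs$,
and
\item[(L3)] $|H|\leq rs$.
\end{itemize}
Each sum in (L2) can have order $r^{2}s$, so the condition says that the two
sums almost cancel.

\begin{lemma}
\label{labels}
Let $\Gamma$ be a presentation of $N$ with column set $S$, and let $q$ be a
prime.
A randomised algorithm, running in time polynomial in $|S|$ and $\log q$,
produces a presentation of $N$ that is labelled over $\GF(q)$, with
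probability at least $1-3|S|^{3}/q$.
\end{lemma}

\begin{proof}
Let $\K$ be $\GF(q)$, and choose a uniformly random matrix, $A$, over $\K$
that is supported on $\Gamma$.
For each pair $(\rho,v)$ that is not safe, fix a barrier, $(Q,F)$, with
$\rho\in Q$ and $v\notin F$.
(These barriers are used only in the analysis.)
By (B1), (B2), and the Schwartz--Zippel Lemma, the following statements all
hold with probability at least $1-3|S|^{3}/q$: the rows of $A$ are
independent; and for each unsafe pair and its barrier, the columns of
$A[Q,F\cap H]$ are independent, as are the rows of $A[R-Q,S-(F\cup v)]$.
We assume that they do hold.

The kernel of $A$ has dimension $r$.
Write a basis for it as the columns of a matrix, and let
$u_{x}\in\K^{r}$ be the row of this matrix that corresponds to $x\in S$.
Thus the vectors in the kernel are exactly those of the form
$(\phi(u_{x}))_{x\in S}$, where $\phi$ is a linear functional on $\K^{r}$.

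To begin with, let $U_{x}$ be the span of $u_{x}$, for each column $x$.
At all times, the label $U_{\rho}$ of a row will be the sum of the labels on
its neighbours in $\Gamma$.
This ensures that there is a well-defined linear map
\[
\theta\colon\bigoplus_{x\in H}\K^{r}/U_{x}\longrightarrow
\bigoplus_{\rho\in R}\K^{r}/U_{\rho},\qquad
(y_{x})_{x\in H}\longmapsto
\Bigl(\sum_{x\in H}A_{\rho x}y_{x}\Bigr)_{\rho\in R}.
\]
If $\theta$ is not injective, then we choose vectors $y_{x}\in\K^{r}$ that
represent a non-zero member of its kernel.
We replace $U_{x}$ by $U_{x}+\langle y_{x}\rangle$ for every $x\in H$,
update the labels on the rows, and repeat.
Some label in $H$ grows in each round, so $\theta$ is injective after at
most $r|H|$ rounds.
At that point,
\[
\sum_{x\in H}(r-\dim U_{x})\leq\sum_{\rho\in R}(r-\dim U_{\rho}).
\]
Because $|R|-|H|=s$, this is (L2).

\begin{claim}
\label{safety}
If $U_{v}\subseteq U_{\rho}$, then $(\rho,v)$ is safe.
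\end{claim}

\begin{proof}
Assume $(\rho,v)$ is not safe, and let $(Q,F)$ be its barrier.
The rows of $A$ in $Q$ are zero outside $F$, and the rows of
$A[R-Q,S-(F\cup v)]$ are independent.
So the kernel of $A$ contains a vector that is zero on $F$ and one at $v$.
Let $\phi$ be the corresponding functional.

We show that, throughout the process, $\phi$ vanishes on $U_{x}$ for every
$x\in F$.
This is true at the start.
If it is true before some round, then $\phi$ vanishes on $U_{\sigma}$ for
every $\sigma\in Q$, since $\Gamma(Q)\subseteq F$.
The vectors chosen in that round therefore satisfy
\[
\sum_{x\in F\cap H}A_{\sigma x}\,\phi(y_{x})=0
\qquad\text{for all }\sigma\in Q.
\]
The columns of $A[Q,F\cap H]$ are independent, so $\phi(y_{x})=0$ for every
$x\in F\cap H$, and the statement is still true after the round.
Thus $\phi$ vanishes on the final label $U_{\rho}$.
But $u_{v}\in U_{v}$ and $\phi(u_{v})=1$, so
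$U_{v}\nsubseteq U_{\rho}$.
\end{proof}

Now we fix the labels, and add every missing edge $\rho v$ such that
$U_{v}\subseteq U_{\rho}$.
By \ref{safety} and Lemma~\ref{barrier}, we obtain a presentation of $N$,
and it satisfies (L1) and (L2).

Suppose that $U_{v}=U_{\rho}$ for some $v\in H$ and $\rho\in R$.
If a matching contains edges $\rho v'$ and $\rho'v$, then
$U_{v'}\subseteq U_{\rho}=U_{v}\subseteq U_{\rho'}$, so we can exchange
these edges for $\rho v$ and $\rho'v'$.
It follows that deleting $\rho$ and $v$ leaves a presentation of $N$, which
again satisfies (L1) and (L2).
We delete such pairs until none remains.
Finally, consider a matching of $H$ into $R$.
The dimension rises by at least one along each of its edges, so $|H|$ is at
most the left side of (L2).
This proves (L3).
\end{proof}

The next lemma will deal with edges whose ends have labels of similar
dimension.
Note that the number of coordinates does not depend on $r$.

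\begin{lemma}
\label{vectors}
Consider a presentation that is labelled over $\K=\GF(q)$.
Let $W$ be a set of $m$ vertices, where $q>m^{2}$, and assume that the
dimensions of any two of their labels differ by less than $k$.
In polynomial time we can find vectors $p_{x}\in\K^{k+1}$, for $x\in W$,
such that a row $\rho\in W$ is adjacent to a column $v\in W$ if and only if
$p_{\rho}\cdot p_{v}=0$.
\end{lemma}

\begin{proof}
We can assume that $W$ contains a row and a column.
We will repeatedly choose a vector, or a functional, that avoids at most
$m^{2}$ proper subspaces.
This can be done one subspace at a time.
If the current vector, $y$, lies in the next subspace, then we take $y'$
outside that subspace and move to $y+\lambda y'$, where $\lambda\ne 0$.
Each earlier subspace rules out at most one value of $\lambda$.

Suppose that every label in $W$ has dimension at least two.
Choose a hyperplane that contains none of the non-zero subspaces of the form
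$U_{x}\cap U_{x'}$, where $x$ and $x'$ are in $W$ and may be equal.
Replace the ambient space by this hyperplane, and each label by its
intersection with the hyperplane.
Every label loses exactly one dimension, and containments are preserved.
If $U_{v}\nsubseteq U_{\rho}$, then the new labels meet in a space of
dimension
\[\max\{\dim(U_{v}\cap U_{\rho})-1,\,0\}<\dim U_{v}-1,\]
so non-containments are preserved also.
By repeating this step we can assume that some label has dimension at most
one, and hence that all have dimension at most $k$.

For each column, $v$, choose $p_{v}\in U_{v}$ outside every label
$U_{\rho}$ that does not contain $U_{v}$.
Now $\rho$ and $v$ are adjacent if and only if $p_{v}\in U_{\rho}$.
While the ambient space has dimension greater than $k+1$, we take its
quotient by a vector that is in none of the subspaces
$U_{\rho}+\langle p_{v}\rangle$.
This does not affect whether $p_{v}$ is in $U_{\rho}$, so we can assume that
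everything lies in $\K^{k+1}$.
Lastly, for each row, $\rho$, choose $p_{\rho}$ to be orthogonal to
$U_{\rho}$, but not to any vector $p_{v}$ outside $U_{\rho}$.
\end{proof}

For the remaining edges we use a different method.
The important feature of the next bound is that it depends on the
difference between the sizes of two sets, and not on the sizes themselves.

\begin{lemma}
\label{sparse}
Let $\Gamma$ be a presentation of $N$.
Assume that $Z\subseteq H$ and $\Gamma(Z)\subseteq Q\subseteq R$, and let
$w$ be $|Q|-|Z|$.
By deleting edges between $Q$ and $S-Z$, we can obtain a presentation of $N$
that has at most $(r+1)w$ such edges.
This can be done with probability at least $1-\delta$, in time polynomial in
$|S|$ and $\log(1/\delta)$.
\end{lemma}

\begin{proof}
Let $C$ be the set of edges between $Q$ and $S-Z$.
Choose a rational matrix, $A$, supported on $\Gamma$, such that $A[R,S-B]$
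is non-singular for every basis, $B$, of $N$.
Let $Y$ be a matrix whose $r$ columns form a basis for the kernel of $A$.
If $B$ is a basis of $N$, then no non-zero vector in the kernel vanishes on
$B$, so the rows of $Y$ in $B$ are independent.

For $z\in\Q^{C}$, let $A_{z}$ be obtained from $A$ by replacing the entries
that correspond to $C$ with those of $z$.
Fix a basis, $B_{0}$, and define
\[f(z)=\det A_{z}[R,S-B_{0}].\]
Any perfect matching of $\Gamma-B_{0}$ matches $Z$ into $Q$, and hence
contains exactly $w$ edges from $C$.
Thus $f$ has degree $w$.

The columns of $A$ in $Z$ are independent, and they are zero outside $Q$.
So the column space of $A[Q,Z]$ has codimension $w$ in $\Q^{Q}$.
Let $P$ be the set of vectors, $z$, such that all $r$ columns of
$A_{z}[Q,S]\,Y$ lie in this column space.
Then $P$ is a subspace of $\Q^{C}$ with codimension at most $rw$.
It contains the vector for which $A_{z}=A$, so $f$ is not identically zero
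on $P$.

\begin{claim}
\label{support}
If $z\in P$ and $f(z)\ne 0$, then $A_{z}[R,S-B]$ is non-singular for every
basis, $B$, of $N$.
\end{claim}

\begin{proof}
Since $z$ is in $P$, we can alter the rows of $Y$ in $Z$ to produce a
matrix, $Y'$, satisfying $A_{z}[Q,S]\,Y'=0$.
The rows of $A_{z}$ outside $Q$ agree with those of $A$, and are zero on
$Z$, so $A_{z}Y'=0$.
The matrices $Y$ and $Y'$ have the same rows in $E$.
Hence the rows of $Y'$ in $B$ are independent.
As $f(z)\ne 0$, the kernel of $A_{z}$ has dimension $r$, so it is the column
space of $Y'$.
Therefore no non-zero vector in this kernel vanishes on $B$, which is what
we require.
\end{proof}

Consider the edges $e\in C$ in turn.
If $f$ is not identically zero on $\{z\in P\colon z_{e}=0\}$, then we delete
$e$ from the graph and replace $P$ by this subspace.
Let $C'$ be the set of edges in $C$ that survive, and let $P'$ be the final
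subspace.
There is a vector $z\in P'$ with $f(z)\ne 0$, and $A_{z}$ is supported on
the final graph.
By \ref{support}, deleting any basis from this graph leaves a perfect
matching.
We have only removed edges, so the final graph is a presentation of $N$.

Let $k$ be the dimension of $P'$, so that $k\geq|C'|-rw$.
We can choose $k$ of the functions $z_{e}$, with $e\in C'$, that form a
system of coordinates on $P'$.
In these coordinates, $f$ is a non-zero polynomial of degree at most $w$.
Because the edges in $C'$ survived, $f$ vanishes whenever one of the $k$
coordinates does.
Therefore it is divisible by their product.
This shows that $k\leq w$, and hence $|C'|\leq(r+1)w$.

For the algorithm, choose the entries of $A$ that correspond to edges
uniformly from $\{1,\ldots,b\}$, where
$b=\lceil(2^{n}+|S|^{2})|S|/\delta\rceil$.
To test whether $f$ is identically zero on a subspace, we find a basis from
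the defining equations, and evaluate $f$ at a random combination of the
basis vectors, with coefficients from the same set.
There are at most $2^{n}$ bases of $N$ and at most $|S|^{2}$ tests, so the
probability of an error is at most $\delta$.
Since $n\leq|S|$, all the calculations can be done by Gaussian elimination
in the stated time.
\end{proof}

\begin{proof}[Proof of \textup{Theorem~\ref{encoding}}]
\setcounter{theorem}{2}
\setcounter{claim}{0}
We describe the encoder on the assumption that its random steps succeed.
If it is ever unable to continue, or exceeds the size bounds below, then it
returns the empty string.

Use Proposition~\ref{convert} to find a presentation of $N$.
Apply Lemma~\ref{labels}, with a prime large enough to make the probability
of failure at most $\varepsilon/3$.
Since $n\leq 2rs$, condition (L3) shows that the new presentation has at
most $3rs\leq n^{2}$ columns.
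Its labels use a field whose size depends on the original graph, so we
discard them.
We apply Lemma~\ref{labels} a second time, with a prime, $q$, between
$\lceil 9n^{6}/\varepsilon\rceil$ and twice that number.
The probability of failure is again at most $\varepsilon/3$.
Let $\Gamma$ be the resulting labelled presentation.
It has at most $6rs$ vertices, and $q>(6rs)^{2}$.

Let $d$ be $\lceil\sqrt{r}\,\rceil$.
For $j\geq 0$, \emph{band} $j$ consists of the vertices, $x$, such that
$jd\leq\dim U_{x}<(j+1)d$.
An edge of $\Gamma$ is \emph{short} if its ends are in the same band or in
consecutive bands, and otherwise it is \emph{long}.

\begin{claim}
\label{shortedges}
The short edges can be recorded in $O(r^{3/2}s\log q)$ bits, and recovered
in polynomial time.
\end{claim}

\begin{proof}
For each $j$, apply Lemma~\ref{vectors} to the union of bands $j$ and $j+1$,
with $k=2d$.
Each vertex receives at most two vectors in $\GF(q)^{2d+1}$.
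We record these vectors, along with the band of each vertex.
This takes $O(rsd\log q)$ bits, and the short edges can be found by
calculating inner products.
\end{proof}

\begin{claim}
\label{longedges}
With probability at least $1-\varepsilon/3$, we can find a spanning
subgraph, $\Gamma'$, of $\Gamma$ that is a presentation of $N$ and has at
most $2r^{3/2}s$ long edges.
\end{claim}

\begin{proof}
For each integer $t\geq 0$, define
\[
Q_{t}=\{\rho\in R\colon\dim U_{\rho}>t\}
\quad\text{and}\quad
Z_{t}=\{v\in H\colon\dim U_{v}>t\},
\]
and let $w_{t}$ be $|Q_{t}|-|Z_{t}|$.
By (L1), $\Gamma(Z_{t})\subseteq Q_{t}$.
As $H$ is matched into $R$, it follows that $w_{t}\geq 0$.
Moreover, (L2) says that
\[
\sum_{t\geq 0}w_{t}
=\sum_{\rho\in R}\dim U_{\rho}-\sum_{v\in H}\dim U_{v}\leq rs.
\]
For $j=1,\ldots,\lfloor r/d\rfloor$, choose $t(j)$ in
$\{jd,\ldots,(j+1)d-1\}$ so that $w_{t(j)}$ is as small as possible.
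Then $\sum_{j}w_{t(j)}\leq rs/d$.

Apply Lemma~\ref{sparse} to $Q_{t(j)}$ and $Z_{t(j)}$ for each $j$ in turn,
with $\delta=\varepsilon/(3r)$, and let $\Gamma'$ be the result.
The hypotheses of the lemma continue to hold as edges are deleted.
If $\rho v$ is a long edge, then for some $j$ in our range, $v$ is in band
$j-1$, while $\rho$ is in band $j+1$ or a later band.
Hence $\dim U_{v}\leq t(j)<\dim U_{\rho}$, so the edge lies between
$Q_{t(j)}$ and $S-Z_{t(j)}$.
The number of long edges in $\Gamma'$ is therefore at most
\[
(r+1)\sum_{j}w_{t(j)}\leq\frac{(r+1)rs}{d}\leq 2r^{3/2}s.\qedhere
\]
\end{proof}

The encoder numbers the rows and columns, with the elements of $E$ coming
first among the columns.
It writes down $n$, $r$, $q$, and $|H|$, then the record from
\ref{shortedges}, and then a list of the long edges in $\Gamma'$.
Each edge in the list takes $O(\log n)$ bits, and
$\log q=O(\log(n/\varepsilon))$, so the string has the required length.
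The total probability of failure is at most $\varepsilon$.

The decoder constructs the graph, $\Gamma''$, whose edges are all the short
edges of $\Gamma$ and the long edges of $\Gamma'$.
Then $\Gamma'\subseteq\Gamma''\subseteq\Gamma$.
Let $X$ be an $r$\dash element subset of $E$.
If $X$ is a basis of $N$, then $\Gamma'-X$ has a perfect matching, and so
does $\Gamma''-X$.
If $X$ is not a basis, then $\Gamma-X$ has no perfect matching, and neither
does $\Gamma''-X$.
Thus $\Gamma''$ is a presentation of $N$, and the decoder uses
Proposition~\ref{convert} to turn it into a directed graph.
This proves Theorem~\ref{encoding}, and with it Theorem~\ref{counting}.
\end{proof}

\end{document}
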